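\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\def\proof{\noindent{\it Proof.~~}}
\def\qed{\hfill$\Box$\medskip}
\def\E{\mathbf E}\def\U{\mathbb U}\def\cR{\mathcal R}\def\cN{\mathcal N}
\def\cC{\mathcal C}\def\cQ{\mathcal Q}\def\cB{\mathcal B}\def\ep{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{\bf\Large Long-Range Dependence at the Critical Point of\\ Nonlinear Marked Hawkes Point Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that marked Hawkes point measures with a bounded, strictly positive, nonlinear intensity and a power-law kernel have a true critical point. The rate function is a general smooth increasing function, the kernel decays like $t^{-1-\alpha}$ with $\alpha<1/6$, and the system size is large but fixed. The critical coupling lies strictly beyond the Br\'emaud--Massouli\'e threshold. Below it, the stationary version is unique and has Brownian fluctuations. At the critical point the mean rate is singular, and the normalized point measure converges to the lifting of a fractional Brownian motion with Hurst index $1/2+\alpha$. The result applies to finite networks of neurons with logistic firing rates.
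\end{abstract}

\section{Introduction}

Fix a probability space $(\U,\mathscr U,\nu)$ of marks and a measurable weight $\xi:\U\to[0,\infty)$. Suppose that events occur at times $t_k$ and carry marks $u_k$, and let $N(dt,du)$ be their counting measure. We call $N$ a \textit{nonlinear marked Hawkes point measure} if it has intensity $Z(t)\,dt\,\nu(du)$ with respect to a filtration $(\mathscr F_t)$, where
\begin{equation}\label{model}
Z(t)=n\,f\Big(h+\frac\beta n\sum_{t_k<t}\xi(u_k)\,\phi(t-t_k)\Big).
\end{equation}
Here $f$ is the \textit{rate function}, $\phi$ the \textit{kernel}, $h\ge0$ the \textit{baseline}, $\beta>0$ the \textit{coupling} and $n$ the \textit{system size}. We normalize $\nu(\xi)=\|\phi\|_{L^1}=\max f'=1$.

For affine $f$ this is the marked version of the process of Hawkes \cite{H}. For $\U=\{1,\dots,n\}$ it is the mean-field network of Delattre, Fournier and Hoffmann \cite{DFH}. In applications, rates saturate and kernels decay slowly. Aftershocks follow Omori's law $\phi(t)\sim ct^{-1-\alpha}$ with small $\alpha$ \cite{O}. For financial data, Hardiman, Bercot and Bouchaud \cite{HBB} report $\alpha\approx0.15$ at short lags, together with apparently critical behavior.

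Horst and Xu \cite{HX} proved that a normalized subcritical linear marked Hawkes point measure converges to a Gaussian white noise plus a lifted Brownian motion. For long memory they predicted that a Riemann--Liouville integral would appear in the limit. In \cite{HX2} they asked which Hawkes processes are long-range dependent. They showed that linear ones are so at criticality and not below it, and obtained a Gaussian limit of Riemann--Liouville type for critical heavy-tailed kernels. Related results cover heavy-tailed marks \cite{T}, stationary processes without immigration \cite{BM2}, nearly unstable processes \cite{JR} and a discrete urn \cite{HS}. All of them rely on exact linearity, which gives a branching structure and an explicit critical point.

For nonlinear $f$, the general theory assumes the contraction condition $\beta<1$ of Br\'emaud and Massouli\'e \cite{BM}. Under this condition the limit is Brownian. This was proved by Zhu \cite{Z} under a moment assumption, and by Cheng and Wang \cite{CW} for all integrable kernels. One might expect the same for every $\beta$ when $f$ is bounded away from zero and infinity, since noise normally smooths out the bifurcations of the limit $n=\infty$. For compactly supported kernels this is indeed so, by regeneration.

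In this paper we show that it is false for slowly decaying kernels. For $\alpha<1/6$, a general sigmoidal $f$ and every large \textit{fixed} $n$, there is a critical point $(\beta_c,h_c)$ with $\beta_c>1$. The Brownian limit theorem holds for all $\beta<\beta_c$. At the critical point, informally,
\[
N(d(Tt),du)\approx C\,T\,dt\,\nu(du)+T^{1/2}\,W(dt,du)+\sigma\,T^{1/2+\alpha}\,d\mathsf B_\alpha(t)\,\nu(du),
\]
where $W$ is a Gaussian white noise and $\mathsf B_\alpha$ is a correlated fractional Brownian motion. Thus a limit of the form predicted in \cite{HX} requires neither linearity nor a growing intensity. To our knowledge this is the first such result for a general class of nonlinear rate functions.

There is no branching structure here and no formula for $\beta_c$. We damp the kernel at a time scale $r$ and follow an effective branching ratio as $r$ doubles. It obeys a M\"obius recursion with summable errors, provided that the mean response to one additional event is $O(t^{\alpha-1})$ \textit{uniformly in the past}. Conversely, a maximum principle turns control of the recursion into this uniform bound.

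Several ideas come from statistical mechanics. Following a susceptibility as a function of a cut-off is modeled on Hutchcroft's work on long-range percolation \cite{Hu}. Locating a critical point by shooting goes back to Bleher and Sinai \cite{BS}. We also use a two-replica estimate as for directed polymers \cite{Bo}, and a finite-size criterion of the type introduced by Simon \cite{Si}.

Section~\ref{s2} sets up the stochastic integral representations. Section~\ref{s3} states the limit theorems and derives them from a proposition on response functions, which is proved in Section~\ref{s4}. Section~\ref{s5} treats finite networks, and Section~\ref{s6} lists what remains open.

\medskip\noindent\textbf{Notation.} We write $\ep=1/n$, $\br t=1+|t|$ and $\bar\phi(t)=\int_t^\infty\phi$. Functions on $\mathbb R_+$ vanish on $(-\infty,0)$, and $*$ denotes convolution. The integral of $F$ against a measure $\mu$ is $\mu(F)$. The norm of $L^2(\mathbf P)$ is $\|\cdot\|_2$, and $\tilde N$ is the compensated point measure. Unless stated otherwise, constants $c,C>0$ and those implicit in $O(\cdot)$ and $\asymp$ depend only on $f$, $\phi$ and $\nu(\xi^2)$.

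\section{Stochastic integral representations}\label{s2}

The following condition is in force throughout.

\begin{condition}\label{C}
\begin{enumerate}
\item[(1)] $\nu(\xi)=1$ and $\nu(\xi^2)<\infty$.
\item[(2)] $\phi$ is a positive $C^1$ probability density on $\mathbb R_+$ with $|\phi'(t)|\le c_0\phi(t)/\br t$. As $t\to\infty$, $\phi(t)=c_\phi t^{-1-\alpha}(1+O(1/t))$, where $c_\phi>0$ and $0<\alpha<1/6$.
\item[(3)] $f\in C^2(\mathbb R_+)$ is positive, bounded and nondecreasing, and $f''(x)$ and $xf'(x)$ are bounded. Moreover $\max f'=1$, and $f'<1$ on $[0,\|f\|_\infty]$.
\end{enumerate}
\end{condition}

The last sentence only fixes units and the origin of $h$. A nonconstant function on $\mathbb R$ with the other properties satisfies it after a translation and multiplication by a constant. We fix $x_1$ such that $f'\le1/4$ on $[x_1,\infty)$.

For $z\in[0,1]$ define the damped kernel and the mass removed from it by
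\[
k_z(t)=\beta\phi(t)e^{-zt},\qquad \tau_z=\beta-\|k_z\|_{L^1}.
\]
We put $k=k_0$. The ratio $\tau_z/z^\alpha$ has a positive limit as $z\to0$. Let $\cC_z$ be the cone of nonnegative $C^1$ functions with $|g'(t)|\le(c_0/\br t+z)g(t)$. It contains $k_z$ and the nonnegative constants, and is stable under the shifts $g\mapsto g(s+\cdot)$.

The \textit{$z$-system with input $g\in\cC_z$} is the point measure $N$ on $(0,\infty)\times\U$ with intensity $nf(X_t)dt\,\nu(du)$, where
\[
X_t=g_t(0),\qquad g_s(v)=g(s+v)+\int_{(0,s)}k_z(s+v-w)\cN(dw),\qquad \cN(dw)=\ep\int_\U\xi(u)N(dw,du).
\]
It is constructed by thinning a Poisson measure $\Pi$. Given $\mathscr F_s$, it continues as the $z$-system with input $g_s\in\cC_z$.

Put $V_t(g)=\E f(X_t)$. On bounded intervals the law of $N$ has an explicit density with respect to a Poisson law. This shows that $a\mapsto V_t(g+ab)$ is $C^1$ on $\mathbb R_+$ for $b\in\cC_z$. Its value at $0$ and its derivative $DV_t(g)b$ at $0$ are continuous in $(t,\beta,g)$. Define the \textit{response functions}
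\[
G_g(t)=DV_t(g)k_z,\qquad G^*(t)=\sup_{g\in\cC_z}G_g(t),\qquad \nabla_uV_t(g)=V_t(g+\ep\xi(u)k_z)-V_t(g).
\]
By monotonicity, $0\le\nabla_uV_t\le\ep\xi(u)G^*(t)$.

Let $\Phi$ be a bounded functional of configurations on $(0,t)\times\U$. Let $\Phi_s(\omega)$ be its expectation when the configuration up to time $s$ is that of $\omega$ and the system runs afterwards. Put $\nabla_{s,u}\Phi(\omega)=\Phi_s(\omega|_{(0,s)}+\delta_{(s,u)})-\Phi_s(\omega|_{(0,s)})$.

\begin{lemma}\label{back}
For every finite configuration $\omega$ with distinct times,
\[
\Phi(\omega)=\E\Phi(N)+\int_{(0,t)}\int_\U\nabla_{s,u}\Phi(\omega)\big[\omega(ds,du)-nf(X_s(\omega))\,ds\,\nu(du)\big].
\]
\end{lemma}
\proof Condition on the first event after $s$. This shows that, between the points of $\omega$, the map $s\mapsto\Phi_s(\omega)$ is absolutely continuous with derivative $-nf(X_s(\omega))\int\nabla_{s,u}\Phi(\omega)\nu(du)$. At a point $(s,u)$ it jumps by $\nabla_{s,u}\Phi(\omega)$. \qed

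For $\Phi=f(X_t)$ we have $\nabla_{s,u}\Phi=\nabla_uV_{t-s}(g_s)$. The lemma may be applied to any point measure with a bounded intensity $n\lambda^\circ_t\,dt\,\nu(du)$. If $X$ is computed from its points and the input $g$, and $e(t)=\E|\lambda_t^\circ-f(X_t)|$, we get
\begin{equation}\label{duh}
|\E\lambda^\circ_t-V_t(g)|\le e(t)+G^**e(t).
\end{equation}

To compare the inputs $g$ and $g+b$, we add \textit{extra points} $N'$ to $N$. They are obtained from an independent Poisson measure and have intensity $n\lambda_t\,dt\,\nu(du)$, where
\[
\lambda_t=f(X_t+b_t(0))-f(X_t),\qquad b_s(v)=b(s+v)+\int_{(0,s)}k_z(s+v-w)\cN'(dw).
\]
Then $N+N'$ is the system with input $g+b$. From \eqref{duh} and from $\lambda_t\le b_t(0)$,
\begin{equation}\label{first}
0\le\E\lambda_t=V_t(g+b)-V_t(g)\le(b+G^**b)(t),\qquad DV(g)b\le b+k_z*DV(g)b .
\end{equation}
Applying Lemma~\ref{back} to both systems and subtracting gives
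\begin{equation}\label{rep}
\lambda_t=\E\lambda_t+\int_0^t\!\!\int_\U\big[\nabla_uV_{t-s}(g_s+b_s)-\nabla_uV_{t-s}(g_s)\big]\tilde N(ds,du)
+\int_0^t\!\!\int_\U\nabla_uV_{t-s}(g_s+b_s)\tilde N'(ds,du).
\end{equation}

Finally, start the system with constant input $h$ at a time tending to $-\infty$. It increases to a stationary solution, which we call \textit{the stationary system}. This solution is a causal factor of $\Pi$, so it is ergodic. Its mean intensity is $n\,m_z(h)$, where $m_z(h)=\lim_{t\to\infty}V_t(h)$. For $z=0$ it is the minimal stationary solution of \eqref{model}, and we write $m(h)$. Since the remote past of $\Pi$ is trivial, Lemma~\ref{back} yields
\begin{equation}\label{stat}
f(X_t)=m_z(h)+\int_{-\infty}^t\int_\U\nabla_uV_{t-s}(g_s)\tilde N(ds,du),
\end{equation}
where $g_s$ now includes the whole past.

\section{Main results}\label{s3}

In this section $z=0$ and $N$ is the stationary system. For $p\in L^2(\nu)$ let $N_t(p)=\int_0^t\int_\U p(u)N(ds,du)$. Then
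\begin{equation}\label{dec}
N_t(p)-n\,m(h)\nu(p)\,t=\tilde N_t(p)+\nu(p)\Lambda(t),\qquad \Lambda(t)=\int_0^t\big(Z(s)-n\,m(h)\big)ds.
\end{equation}
The symbol $\Rightarrow$ denotes weak convergence in the Skorokhod space as $T\to\infty$, jointly for finitely many $p$. Let $W$ be a Gaussian white noise with intensity $n\,m(h)\,dt\,\nu(du)$. Below, $\mathsf B$ is a two-sided standard Brownian motion, jointly Gaussian with $W$, and
\[
\mathsf B_\alpha(t)=\int_{\mathbb R}K_t(s)\,d\mathsf B(s),\qquad K_t(s)=(t-s)_+^\alpha-(-s)_+^\alpha .
\]
Up to a constant factor, $\mathsf B_\alpha$ is a fractional Brownian motion with Hurst index $1/2+\alpha$.

\subsection{Functional limit theorems for point measures}

\begin{theorem}\label{main}
Under Condition~\ref{C} there is $n_0=n_0(f,\phi,\nu(\xi^2))$ such that, for every $n\ge n_0$, there are $\beta_c\in(1,1+Cn^{-1/2}]$ and $h_c>0$ with the following properties.
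\begin{enumerate}
\item[(1)] If $\beta<\beta_c$ and $h\ge0$, then \eqref{model} has a unique stationary law, and for some $\sigma\ge0$,
\[
T^{-1/2}\big(N_{Tt}(p)-n\,m(h)\nu(p)Tt\big)\Rightarrow W_t(p)+\sigma\nu(p)\mathsf B(t).
\]
\item[(2)] If $(\beta,h)=(\beta_c,h_c)$, then for some $\sigma>0$,
\[
\big(T^{-1/2}\tilde N_{Tt}(p),\ T^{-1/2-\alpha}\Lambda(Tt)\big)\Rightarrow\big(W_t(p),\ \sigma\mathsf B_\alpha(t)\big).
\]
In particular,
\[
T^{-1/2-\alpha}\big(N_{Tt}(p)-n\,m(h_c)\nu(p)Tt\big)\Rightarrow\sigma\nu(p)\mathsf B_\alpha(t).
\]
Moreover $T^{-1-2\alpha}\,{\rm Var}\,N_T(1)$ has a finite positive limit. If $\Lambda$ is centered by its conditional mean given $\mathscr F_0$, then $\mathsf B_\alpha$ is replaced by the Riemann--Liouville integral $\int_0^t(t-s)^\alpha d\mathsf B(s)$.
\item[(3)] If $\beta=\beta_c$, then $|m(h)-m(h_c)|\ge c|h-h_c|^{1/2}$ for all $h$ near $h_c$.
\end{enumerate}
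\end{theorem}

Parts (1) and (2) follow from the next proposition. The proposition and part (3) are proved in Section~\ref{s4}.

\begin{proposition}\label{key}
For $n\ge n_0$ there are $\beta_c\in(1,1+C\sqrt\ep]$ and $h_c>0$ such that the following hold.
\begin{enumerate}
\item[(1)] If $\beta<\beta_c$, then $G^*$ is integrable.
\item[(2)] If $\beta=\beta_c$, then $G^*(t)\le C\br t^{\alpha-1}$. Let $g_0$ belong to the stationary system with baseline $h_c$. For each $a\ge0$ the limit $\Xi(a)=\lim_{t\to\infty}t^{-\alpha}\int_0^tG_{g_0+ak}(s)ds$ exists almost surely, and $\E\,\Xi(a)>0$ for $a\le\ep$.
\end{enumerate}
\end{proposition}

\noindent\textit{Proof of Theorem~\ref{main}(1).} After time $0$, any stationary solution is the system with a random input $h+b$, where $\E b\le C\bar\phi$. By \eqref{first}, the mean rate of its extra points over the system with input $h$ tends to zero. This gives uniqueness.

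Let $M^y_t=n\int_0^t\int_\U\nabla_uV_y(g_s)\tilde N(ds,du)$ for $t\in\mathbb R$, and $M=\int_0^\infty M^ydy$. By \eqref{stat} and the stochastic Fubini theorem,
\[
\Lambda(t)-M_t=\int_0^\infty\big(M^y_{t-y}-M^y_t-M^y_{-y}\big)dy.
\]
By Doob's inequality, the supremum of the integrand over $t\le T$ has $L^2$ norm at most $C\sqrt{nT}\,G^*(y)$. For fixed $y$ this norm is $o(\sqrt T)$, because the suprema of $|M^y_t-M^y_{t-y}|$ over unit intervals are identically distributed and square integrable. Hence $\|\sup_{t\le T}|\Lambda(t)-M_t|\|_2=o(\sqrt T)$. The claim follows from \eqref{dec} and the functional central limit theorem for square integrable martingales with stationary ergodic increments. \qed

\noindent\textit{Proof of Theorem~\ref{main}(2).} Put
\[
I_s(y,u)=n\int_0^{y_+}\nabla_uV_x(g_s)dx=n\int_0^{\ep\xi(u)}da\int_0^{y_+}G_{g_s+ak}(x)dx .
\]
By \eqref{stat}, $\Lambda(t)=\int_{\mathbb R}\int_\U[I_s(t-s,u)-I_s(-s,u)]\tilde N(ds,du)$. By Proposition~\ref{key}(2),
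\begin{equation}\label{dom}
0\le I_s(y',u)-I_s(y,u)\le C\xi(u)\big((y')_+^\alpha-y_+^\alpha\big),\qquad y\le y'.
\end{equation}
Also, $y^{-\alpha}I_s(y,u)$ converges in $L^2(\mathbf P\otimes\nu)$ as $y\to\infty$ to a stationary predictable process $Y_s(u)\ge0$ with $\E\,\nu(Y_0)>0$.

Let $M_t=\int_0^t\int_\U Y_s(u)\tilde N(ds,du)$. Since $K_t\in L^2(\mathbb R)$, the It\^o isometry, stationarity and dominated convergence give
\[
\Big\|T^{-1/2-\alpha}\Lambda(Tt)-T^{-1/2}\int_{\mathbb R}K_t(s/T)\,dM_s\Big\|_2\to0 .
\]
The martingale limit theorem gives $T^{-1/2}(\tilde N_{T\cdot}(p),M_{T\cdot})\Rightarrow(W(p),\sigma\mathsf B)$ on the whole line, with $\sigma^2=\E[Z(0)\nu(Y_0^2)]>0$. Approximating $K_t$ in $L^2$ by step functions yields joint convergence of the finite-dimensional distributions, and the asymptotics of the variance. By \eqref{dom}, $\E|\Lambda(t)-\Lambda(s)|^2\le Cn|t-s|^{1+2\alpha}$, so Kolmogorov's criterion gives tightness. Conditional centering removes the integral over $s\le0$, and the same argument applies. \qed

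\subsection{Shot noise processes}

Let $p(t,u)$ be a c\`adl\`ag shot shape function with a limit $p_\infty(u)$ as $t\to\infty$. Put $p^*_t(u)=\sup_{s\ge t}|p(s,u)-p_\infty(u)|$ and $S^p(t)=\int_0^t\int_\U p(t-s,u)N(ds,du)$.

\begin{corollary}
Assume that $p_\infty,p_0^*\in L^2(\nu)$ and $\int_0^\infty\nu(p^*_t+|p^*_t|^2)dt<\infty$. At the critical point,
\[
T^{-1/2-\alpha}\big(S^p(Tt)-n\,m(h_c)\nu(p_\infty)Tt\big)\Rightarrow\sigma\nu(p_\infty)\mathsf B_\alpha(t).
\]
\end{corollary}
\proof The measure $N$ is dominated by a homogeneous Poisson measure. So the suprema of $|S^p(t)-N_t(p_\infty)|$ over unit intervals are bounded in $L^2$. The supremum over $[0,T]$ is therefore of order at most $\sqrt T$ in $L^2$. \qed

\section{Proofs of the auxiliary results}\label{s4}

For $\beta<1$, Proposition~\ref{key}(1) is immediate from \eqref{first}. From now on $1\le\beta\le2$.

\subsection{Resolvent estimates}

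Let $R=\phi+\phi*R$ be the resolvent of $\phi$. Integrating this equation shows that $\bar\phi+R*\bar\phi=1$. Put $\kappa=\alpha/10$ and $\psi_\pm(t)=\br t^{\alpha-1}\pm\frac12\br t^{\alpha-1-\kappa}$. The function $\psi=\psi_-$ is decreasing.

\begin{lemma}\label{barrier}
We have $(\psi-\phi*\psi)(t)\ge ct^{-1-\kappa}$ for large $t$, and $R(t)\asymp\br t^{\alpha-1}$.
\end{lemma}
\proof Let $P(t)=\br t^{p-1}\mathbf 1_{t\ge0}$ with $0<p\le\alpha$. Then $(P-\phi*P)(t)=\int_0^\infty\phi(y)(P(t)-P(t-y))dy$. Replace $\phi(y)$ by $c_\phi y^{-1-\alpha}$, and $P(t-y)$ by $(1+t-y)^{p-1}\mathbf 1_{y<1+t}$. The errors are of order $t^{p-2}$ and $t^{-1-\alpha}$. What remains is the fractional derivative of a power, so
\[
(P-\phi*P)(t)=c_\phi\frac{\Gamma(1-\alpha)\Gamma(p)}{\alpha\,\Gamma(p-\alpha)}\br t^{p-1-\alpha}+O(t^{-1-\alpha}).
\]
The coefficient vanishes for $p=\alpha$ and is negative for $p=\alpha-\kappa$. This proves the first claim. It also shows that $\psi\ge\phi+\phi*\psi$ and $\psi_+\le\phi*\psi_+$ beyond some $t_0$. On $[0,t_0]$ we have $c\psi_+\le R\le C\psi$ with $C\ge1$. The comparison principle for Volterra equations extends these bounds to all $t$. \qed

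The resolvent of $\phi_z(t)=\phi(t)e^{-zt/2}$ is $\rho_z(t)=R(t)e^{-zt/2}$. Write $\cR_zb=b+\rho_z*b$. Then $k_z\le2\phi_z$, $\cR_zk_z\le2\rho_z$, and $\rho_z(t)\le C\rho_z(s)$ for $s\le t$. We need three further facts.

First, for a function $\mu\ge0$, splitting the convolution at $t/2$ shows that
\begin{equation}\label{conv}
\mu*\rho_z\le CM\rho_z\quad\text{if}\quad \int_0^\infty\mu(y)e^{zy/2}dy\le M\ \text{ and }\ \mu(y)e^{zy/2}\le M/\br y .
\end{equation}
For $z=0$ the same holds with $R(t)\log(2+t)$ in place of $\rho_0$.

Second, $B=\cR_zb$ solves $B=b+\phi_z*B$. Restarting this equation at time $s$ gives
\begin{equation}\label{restart}
\cR_z\Big[b(s+\cdot)+\int_0^s\phi_z(s+\cdot-w)B(w)dw\Big]=B(s+\cdot).
\end{equation}

Third, put $\cQ_sB(t)=\cR_z[\rho_z\,B(s+\cdot)](t-s)$. For any function $b\ge0$ and $B=\cR_zb$,
\begin{equation}\label{bubble}
\int_0^t|\cQ_sB(t)|^2ds\le CB(t)^2.
\end{equation}
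To see this, consider first $B_y:=\rho_z(\cdot-y)=\cR_z[\phi_z(\cdot-y)]$. The inequality $R(t-w)R(w-y)\le CR(t-y)[R(t-w)+R(w-y)]$ gives
\[
\cQ_sB_y(t)\le CB_y(t)\big[\br{t-s}^{2\alpha-1}+\br{s-y}^{2\alpha-1}\big].
\]
The bracket is square integrable in $s$, since $\alpha<1/4$. In general $B=b+\int b(y)B_ydy$, and the $L^2(ds)$ norm of $\cQ_sb(t)$ is at most $\|R\|_{L^2}B(t)$. Minkowski's inequality now gives \eqref{bubble}.

Put $\Psi_z(t)=\psi(t)e^{-zt/2}\asymp\rho_z(t)$, and fix $A\ge1$ with $2R\le A\psi$. By \eqref{first} and Gronwall's inequality there is a constant $A_1\ge A$ such that
\begin{equation}\label{step}
G^*\le A\Psi_z\text{ on }[0,T]\quad\Longrightarrow\quad G^*\le A_1\Psi_z\text{ on }[0,T+1].
\end{equation}
We say that ${\rm P}(z,T)$ holds if $G^*\le A_1\Psi_z$ on $[0,T]$ for the $z$-system. In that case \eqref{first} and Lemma~\ref{back} give, for $t\le T$ and any kernel $j\ge0$,
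\begin{equation}\label{var}
\E\lambda_t\le C\cR_zb(t),\qquad {\rm Var}\big(j*\cN(t)\big)\le C\ep\|\cR_zj\|_{L^2}^2 .
\end{equation}
If $T=\infty$, the variance bound also holds for the stationary system, by \eqref{stat}.

\subsection{Second-order estimates}

The extra points form a rare but large cluster. We first average over the cluster, keeping $N$ fixed. Write $\hat Y=\E[Y\,|\,\Pi]$.

\begin{lemma}\label{second}
Suppose that $n$ exceeds a constant and that ${\rm P}(z,T)$ holds. Let $g,b,b'\in\cC_z$, $B=\cR_zb$, $B'=\cR_zb'$ and $s\le t\le T$. Then:
\begin{enumerate}
\item[(1)] $\|\cR_z\hat b_s(t-s)\|_2\le CB(t)$.
\item[(2)] $|V_t(g+b+b')-V_t(g+b)-V_t(g+b')+V_t(g)|\le C\cR_z[BB'](t)$.
\item[(3)] For a finite measure $\mu$ on $[0,T]$ put $[\mu]^2=\mu(B)^2+\ep\int_0^TB(v)\mu(B_v)^2dv$. Then $\|\mu(\lambda)\|_2\le C[\mu]$. If $\mu$ is carried by $[s,T]$, then also $\|\int\cR_zb_s(x-s)\mu(dx)\|_2\le C[\mu]$.
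\end{enumerate}
\end{lemma}
\proof We may assume $T<\infty$. For $T'\le T$ let $K=K(T')\ge1$ be the least constant such that $\|\hat\lambda_t\|_2\le KB(t)$ for all $g,b$ and $t\le T'$. By \eqref{restart} and Minkowski's inequality,
\begin{equation}\label{bhat}
\|\cR_z\hat b_s(v)\|_2\le2KB(s+v),\qquad s\le T',\ v\ge0.
\end{equation}

Construct extra points for $b$ and for $b'$, independently given $\Pi$. The union of $N$ and both families has intensity $n\lambda^\circ_t$, where
\[
\lambda^\circ_t=f(X_t+b_t(0))+f(X_t+b_t'(0))-f(X_t).
\]
This differs from $f(X_t+b_t(0)+b'_t(0))$ by at most $Cb_t(0)b'_t(0)$. Moreover $\E[b_t(0)b'_t(0)]=\E[\hat b_t(0)\hat b'_t(0)]\le4K^2B(t)B'(t)$. So \eqref{duh}, with input $g+b+b'$, proves (2) up to time $T'$ with the constant $CK^2$.

Taking $b'=\ep\xi(u)k_z$, we see that the first integrand in \eqref{rep} is bounded in absolute value by
\begin{equation}\label{integrand}
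CK^2\ep\,\xi(u)\,\cR_z[\rho_z\,\cR_zb_s](t-s).
\end{equation}
Now condition \eqref{rep} on $\Pi$. The second integral vanishes. The first integrand stays predictable, since $b_s$ depends on $\Pi$ only before time $s$. The It\^o isometry, \eqref{bhat} and \eqref{bubble} give
\[
K\le C_1+C_1\sqrt\ep\,K^3 .
\]
For $t\in[T',T'+1]$, the bound $\hat\lambda_t\le\hat b_t(0)$ and Gronwall's inequality give $\hat\lambda_t\le C\cR_z\hat b_{T'}(t-T')$. So $K$ grows by at most a constant factor in unit time. Since $K(0)=1$, induction gives $K(T)\le2C_1$ for small $\ep$. This proves (1) and (2).

For (3), fix $g$ and $b\ne0$. Let $K'\ge1$ be the least constant in the first inequality. It is finite, because $\lambda$ is bounded and $\min_{[0,T]}B>0$. For $\mu$ carried by $[s,T]$,
\[
\int\cR_zb_s(x-s)\mu(dx)\le\mu(B)+\int_0^sp\,d\cN',\qquad p(w)=\int\cR_z[k_z(s-w+\cdot)](x-s)\mu(dx).
\]
By \eqref{restart}, $\int_0^spB\le2\mu(B)$, and $p(v)+\int_0^spB_v\le2\mu(B_v)$ for $v<s$. The martingale part of $\int_0^sp\,d\cN'$ has variance at most $C\ep\int_0^sp^2B$. So the second inequality in (3) holds with the constant $CK'$.

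Next integrate \eqref{rep} against a general $\mu$. The mean and the $\tilde N'$-integral have norm at most $C[\mu]$. Define measures $\mu_s$ on $[s,T]$ by $\mu_s(F)=\mu(\cQ_sF)$. By \eqref{integrand}, the $\tilde N$-integral has variance at most $C\ep K'^2\int[\mu_s]^2ds$. By \eqref{bubble}, applied to $B$ and to each $B_v$, this is at most $C\ep K'^2[\mu]^2$. Hence $K'\le C+C\sqrt\ep K'$, which proves (3). \qed

\subsection{Local equilibrium}

Let $z=1/r>0$ and assume ${\rm P}(z,\infty)$. Define
\[
w_y(g)=n\int_\U\nabla_uV_y(g)\nu(du)\quad(y>0),\qquad w_0=1,\qquad U_y(g)=w_y(g)f'(g(0)),
\]
and let $\iota(dy)=\delta_0(dy)+dy$. Then $w_y\le C\rho_z(y)$. By Lemma~\ref{second}(2),
\begin{equation}\label{lip}
|w_y(g+b)-w_y(g)|+|U_y(g+b)-U_y(g)|\le CL_y(b),\qquad L_y(b)=\cR_z[\rho_z\cR_zb](y)+\rho_z(y)b(0).
\end{equation}
Here $L_y(b)$ is the integral of $\cR_zb$ against a measure on $[0,y]$ of mass at most $C\pi_z(y)$, where
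\[
\pi_z(y)=\br y^{2\alpha-1}e^{-zy/2}.
\]
Let $\bar U_y$ be the mean of $U_y(g_0)$ in the stationary $z$-system with baseline $h$. Define the \textit{stationary response} and the \textit{susceptibility} by
\[
\gamma_{z,h}(dy)=\bar U_y\,\iota(dy)\le C\rho_z(y)\iota(dy),\qquad\chi_z(h)=\gamma_{z,h}(\mathbb R_+)\le Cr^\alpha .
\]

\begin{lemma}\label{relax}
For the $z$-system with constant input $h$,
\[
|V_s(h)-m_z(h)|\le Ce^{-zs/2},\qquad|\E U_y(g_s)-\bar U_y|\le C\pi_z(y)e^{-zs/2}.
\]
Moreover $DV_t(h)1\to\chi_z(h)=m_z'(h)$ as $t\to\infty$. The function $\chi_z$ is $Cr^{3\alpha}$-Lipschitz in $h$. It is jointly continuous in $(\beta,h)$ on the set where ${\rm P}(z,\infty)$ holds.
\end{lemma}
\proof After time $0$ the stationary system has input $h+b$, with $\E b(t)\le C\bar\phi(t)e^{-zt}$. Thus $\cR_z\E b(t)\le Ce^{-zt/2}$. The two bounds follow from \eqref{var}, \eqref{lip} and Lemma~\ref{second}(1).

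Apply Lemma~\ref{back}, for the input $h$, to the points of the system with input $h+a$. Letting $a\to0$ gives $DV_t(h)1=\int_{[0,t]}\E U_y(g_{t-y})\iota(dy)$. This converges to $\chi_z(h)$, uniformly in $(\beta,h)$. The Lipschitz bound is Lemma~\ref{second}(2) for constant $b,b'$. \qed

The next lemma is the main estimate. It says that a system responds to the long-range part of its own feedback like a more strongly damped system in equilibrium.

\begin{lemma}\label{LE}
Assume ${\rm P}(z,t)$ and consider the $z$-system with input $g$. Let either $b=k_z$ and $\bar B=\rho_z(t)$, or $z>0$, $b=1$ and $\bar B=z^{-\alpha}$. Put $G=DV(g)b$.
\begin{enumerate}
\item[(1)] For every $x\ge0$, \ $|G(t)-f'(x)(b+k_z*G)(t)|\le C(\sqrt\ep+|\E X_t-x|)\bar B$.
\item[(2)] Let $\zeta=1/r\in[2z,1]$ and assume ${\rm P}(\zeta,\infty)$. Put $j=k_z-k_\zeta$ and $H=g+j*V(g)$. Suppose that $h\ge0$ and $\vartheta\ge r^{-1/2}+r/t$ satisfy
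\begin{equation}\label{osc}
|H(s)-h|\wedge1\le\vartheta\big(1+(t-s)/r\big),\qquad 0\le s\le t.
\end{equation}
Then
\[
|V_t(g)-m_\zeta(h)|\le Cr^\alpha\vartheta,\qquad|G(t)-\gamma_{\zeta,h}*(b+j*G)(t)|\le Cr^{2\alpha}\vartheta\bar B.
\]
\end{enumerate}
\end{lemma}
\proof If $b=1$, multiply it by $z^\alpha\rho_z(t)$. Then in both cases $\bar B=\rho_z(t)$, and $B=\cR_zb\le C\rho_z$ on $[0,t]$. We use the extra points for the perturbation $ab$ and let $a\to0$. Terms that are $o(a)$, with all other parameters fixed, are omitted. By Lemma~\ref{second} and \eqref{conv}, if $\mu$ is a measure of mass $M$ on $[s,t]$, then $D=\int\cR_zb_s(x-s)\mu(dx)$ satisfies
\begin{equation}\label{D}
\|\hat D\|_2\le CaM\rho_z(s),\qquad\E D^2\le Ca\ep M^2\rho_z(s).
\end{equation}
Part (1) follows from $|\lambda_t-f'(x)b_t(0)|\le C(|X_t-x|+b_t(0))\,b_t(0)$, from \eqref{D} with $D=b_t(0)$, and from ${\rm Var}\,X_t\le C\ep$.

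We turn to (2). Here $w_y,U_y,\bar U_y,L_y$ and $\pi$ refer to the $\zeta$-system. We have $j(y)\le C\br y^{-\alpha}(r+y)^{-1}e^{-zy}$. Using $\bar\phi*R\le1$ for $y\le r$ and \eqref{conv} for $y>r$, we get
\begin{equation}\label{j}
\cR_zj(y)\le Cr^{-\alpha}(r+y)^{\alpha-1}e^{-zy/2},\qquad\|\cR_zj\|_{L^2}^2\le C/r .
\end{equation}
Split the feedback into a short-range and a long-range part:
\begin{align*}
\tilde g_s&=h+\int_{(0,s)}k_\zeta(s+\cdot-w)\cN(dw),& e_s&=g(s)+j*\cN(s)-h,\\
\tilde b_s&=\int_{(0,s)}k_\zeta(s+\cdot-w)\cN'(dw),& \eta_s&=ab(s)+j*\cN'(s).
\end{align*}
Thus $X_s=\tilde g_s(0)+e_s$ and $b_s(0)=\tilde b_s(0)+\eta_s$. Below, $s=t-y$ and $\vartheta_y=\vartheta(1+y/r)$. From \eqref{osc}, \eqref{var}, Lemma~\ref{second}(3), \eqref{j} and \eqref{conv},
\begin{equation}\label{eta}
\||e_s|\wedge1\|_2\le C\vartheta_y,\qquad\E\eta_s\le\frac{Ca\rho_z(s)}{(\br s\wedge r)^{\alpha}},\qquad\E\eta_s^2\le Ca\,(\cR_zj)^2*\rho_z(s)\le\frac{Ca\rho_z(s)}r .
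\end{equation}

\smallskip\noindent\textit{Step 1: linearization.} Put $F_y(\tilde g,e)=w_y(\tilde g)[f(\tilde g(0)+e)-f(\tilde g(0))]$. Apply Lemma~\ref{back}, for the $\zeta$-system with input $h$, to the points of $N$. This gives
\[
V_t(g)=V_t^\zeta(h)+\int_{[0,t]}\E F_y(\tilde g_s,e_s)\,\iota(dy),
\]
where $V^\zeta$ refers to the $\zeta$-system. Since $|F_y|\le C\rho_\zeta(y)(|e|\wedge1)$, the first claim follows from Lemma~\ref{relax}.

The same formula holds for $V_t(g+ab)$, with $F_y(\tilde g_s+\tilde b_s,e_s+\eta_s)$ in the integral. By \eqref{lip},
\[
|F_y(\tilde g_s+\tilde b_s,e_s+\eta_s)-F_y(\tilde g_s,e_s)-\eta_sU_y(\tilde g_s)|\le C\big(|e_s|\wedge1+\eta_s\big)\big(L_y(\tilde b_s)+\pi(y)\eta_s\big).
\]
Since $\tilde b_s\le b_s$ and $\eta_s\le b_s(0)$, the last factor is dominated by a variable $D$ as in \eqref{D}, with $M\le C\pi(y)$. The variable $e_s$ is $\Pi$-measurable. So, up to a constant, the expectation of the right side is at most
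\begin{equation}\label{err}
\||e_s|\wedge1\|_2\|\hat D\|_2+\|\eta_s\|_2\|D\|_2\le Ca\,\vartheta_y\,\pi(y)\rho_z(s).
\end{equation}

\smallskip\noindent\textit{Step 2: decoupling.} Represent $\Phi=U_y(\tilde g_s)$ by Lemma~\ref{back} for the $z$-system. A point at $(v,u)$ perturbs the subsequent input by $\ep\xi(u)k_z$. Hence \eqref{lip} and Lemma~\ref{second}(1) give the deterministic bound
\begin{equation}\label{nablaU}
|\nabla_{v,u}\Phi|\le C\ep\,\xi(u)\pi(y)\rho_z(s-v).
\end{equation}
By \eqref{rep} and \eqref{integrand}, the $\tilde N$-integrand of $\eta_s$ at $(v,u)$ has absolute mean at most
\[
Ca\ep\,\xi(u)\int_v^s\cR_zj(s-w)\rho_z(w-v)B(w)dw.
\]
The martingale measures $\tilde N$ and $\tilde N'$ are orthogonal, and $\int_0^wR(w-v)R(s-v)dv\le C\br{s-w}^{2\alpha-1}$. Therefore, by \eqref{j} and \eqref{conv},
\[
|{\rm Cov}(\eta_s,\Phi)|\le Ca\,\pi(y)\int_0^s\cR_zj(s-w)\br{s-w}^{2\alpha-1}\rho_z(w)dw\le Ca\,r^{2\alpha-1}\pi(y)\rho_z(s).
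\]
This is within the bound \eqref{err}.

\smallskip\noindent\textit{Step 3: equilibration.} Now use Lemma~\ref{back} for the $\zeta$-system with input $h$, and apply it to $\Phi$ and the points of $N$. For that system \eqref{nablaU} holds with $\rho_\zeta$. Note that $e^{-\zeta s/2}\le C(r/t)(1+y/r)\le C\vartheta_y$. Lemma~\ref{relax} then gives
\[
|\E\Phi-\bar U_y|\le C\pi(y)\Big[\int_0^s\rho_\zeta(s-v)\vartheta_{t-v}dv+e^{-\zeta s/2}\Big]\le C\pi(y)\vartheta_y(\br s\wedge r)^\alpha .
\]
After multiplication by $\E\eta_s$, this too is within \eqref{err}, by \eqref{eta}.

\smallskip
The three steps show that $V_t(g+ab)-V_t(g)$ differs from $\int\bar U_y\,\E\eta_{t-y}\,\iota(dy)$ by at most $Ca\int\vartheta_y\pi(y)\rho_z(t-y)\iota(dy)$. By \eqref{conv} and $z\le\zeta/2$, this is at most $Car^{2\alpha}\vartheta\rho_z(t)$. Finally, $\E\eta/a\to b+j*G$. \qed

The hypothesis \eqref{osc} can be verified for every input. Define the \textit{local scale} $\ell=\ell_z(t)=\br t\wedge z^{-1}$.

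\begin{lemma}\label{grad}
Assume ${\rm P}(z,t)$, $\ell\ge10$ and $1\le r\le\ell^{3/5}$. Then for every $h\ge0$ one may take
\[
\vartheta=C(1+g(t))r^{-1/2}+|H(t)-h|
\]
in Lemma~\ref{LE}(2).
\end{lemma}
\proof Let $0<d\le1$. We have $V_{s+d}(g)=\E V_s(g_d)$, and $g_d-g(d+\cdot)\in\cC_z$ has mean at most $Cd\,k_z$. By \eqref{var}, $|V_{s+d}(g)-V_s(g(d+\cdot))|\le CdR(s)$.

Since $xf'(x)$ is bounded and $g\in\cC_z$, we have $|f(g(v+d)+x)-f(g(v)+x)|\le Cd(\br v^{-1}+z)$ for all $x\ge0$. So \eqref{duh} gives $|V_s(g(d+\cdot))-V_s(g)|\le Cd\,\cR_z[\br\cdot^{-1}+z](s)$. Thus $s\mapsto V_s(g)$ is Lipschitz, and its derivative is bounded by $C(z^{1-\alpha}+R(s)\log(2+s))$.

By \eqref{conv} and the definition of $\cC_z$, it follows that $|H'|\le C(1+g(t))r^{-\alpha}\ell^{\alpha-1}\log\ell$ on $[t-\ell/2,t]$. Hence
\[
|H(s)-H(t)|\wedge1\le C(1+g(t))(r/\ell)^{1-\alpha}\log\ell\cdot(t-s)/r .
\]
For $s<t-\ell/2$ this bound is trivially true. Since $\frac25(1-\alpha)>\frac13$, both $(r/\ell)^{1-\alpha}\log\ell$ and $r/t$ are at most $C\ell^{-1/3}\le Cr^{-1/2}$. \qed

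\subsection{The effective branching ratio}

Put $r_i=2^i$ and $z_i=1/r_i$. We abbreviate the subscript $z_i$ to $i$. When ${\rm P}(z_i,\infty)$ holds, define
\[
q_i(h)=\tau_i\chi_i(h).
\]
This is the \textit{effective branching ratio} of the feedback at lags beyond $r_i$. It is $Cr_i^{2\alpha}$-Lipschitz in $h$. We say that $({\rm Q}_i)$ holds if ${\rm P}(z_i,\infty)$ holds and
\[
\sup_{h\ge0}q_i(h)\le1+r_i^{-1/6}.
\]
We shall choose first a large level $i_0$, then a small $\delta_0>0$, and finally a large $n_0$. From now on $1\le\beta\le1+\delta_0$.

\begin{proposition}\label{max}
Let $z\in[0,1]$. If $({\rm Q}_i)$ holds for all $i\ge i_0$ with $z_i>z$, then ${\rm P}(z,\infty)$ holds.
\end{proposition}
\proof Put $L_0=r_{i_0}^{5/3}$. We first show that $G^*(t)\le A\Psi_z(t)$ whenever $\ell_z(t)\le L_0$. By \eqref{first}, $G^*(t)\le e^{-zt}R_\beta(t)$, where $R_\beta$ is the resolvent of $\beta\phi$. For small $\delta_0$ the kernel $\beta\phi(t)e^{-t/(4L_0)}$ has mass bounded away from one, so $R_\beta(t)e^{-t/(4L_0)}$ is bounded. Hence, for $z\ge1/L_0$, we have $R_\beta(t)e^{-zt/2}\le2R(t)$ beyond some $L_1\ge L_0$. After decreasing $\delta_0$ we also have $R_\beta\le2R$ on $[0,L_1]$. This proves the claim.

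By \eqref{step} it now suffices to show that ${\rm P}(z,T)$ implies $S:=\sup_{[0,T]}G^*/\Psi_z\le A$. Suppose that $S>A$. Fix $g\in\cC_z$ and $t\le T$ with $\ell=\ell_z(t)>L_0$. We show that
\begin{equation}\label{gain}
G_g(t)\le S(1-c\ell^{-\alpha/2})\Psi_z(t).
\end{equation}
Since $\ell\le1+T$, this contradicts the definition of $S$.

If $g(t)>x_1$, then $G_g(t)\le\frac14(k_z+k_z*G_g)(t)\le\frac12S\Psi_z(t)$ by Lemma~\ref{barrier}. Otherwise let $r=r_i=1/\zeta$ be the largest power of two not exceeding $\ell^{3/5}$. Then $i\ge i_0$ and $r^{2\alpha-1/2}\le r^{-1/6}\le C\ell^{-1/10}$. Lemmas~\ref{LE} and~\ref{grad}, with $h=H(t)$, give
\[
G_g(t)\le S\,\gamma_{\zeta,h}*(k_z+j*\Psi_z)(t)+C\ell^{-1/10}\Psi_z(t).
\]
We have $e^{zy/2}j(y)\le\beta\phi(y)(e^{-zy/2}-e^{-\zeta y})$. As $\psi$ is decreasing, it follows that
\[
\tau_\zeta\psi(s)-e^{zs/2}j*\Psi_z(s)\ge\beta(\psi-\phi*\psi)(s)+\beta\psi(s)\Big[\int_0^s\phi(y)(1-e^{-zy/2})dy-e^{-\zeta s}\Big].
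\]
For $s\in[t-\ell^{4/5},t]$ the right side is at least $c\ell^{-\alpha-\kappa}\psi(s)$. This comes from Lemma~\ref{barrier} if $\ell=\br t$, and from the integral if $\ell=1/z$. On the same interval, $k_z(s)\le C\ell^{-2\alpha}\Psi_z(s)$ and $\Psi_z(s)\le(1+C\ell^{-1/5})\Psi_z(t)$.

Lags $y>\ell^{4/5}$ have $\zeta y>\ell^{1/5}$. By \eqref{conv} they contribute at most $C\ell^{-1}\Psi_z(t)$ to the convolution with $\gamma_{\zeta,h}$. Using $({\rm Q}_i)$ for the total mass of $\gamma_{\zeta,h}$, we obtain
\[
G_g(t)\le S\big(1-cr^\alpha\ell^{-\alpha-\kappa}+C\ell^{-1/10}\big)\Psi_z(t).
\]
Here $r^\alpha\ell^{-\alpha-\kappa}\asymp\ell^{-\alpha/2}$ and $\alpha/2<1/10$. So \eqref{gain} holds if $i_0$ is large. \qed

Put $\varepsilon_i=\tau_{i+1}/\tau_i$, which tends to $2^{-\alpha}$. Define
\[
\Theta_i(h)=h+(\tau_i-\tau_{i+1})m_{i+1}(h),\qquad\mathsf M_i(q)=\frac q{\varepsilon_i+(1-\varepsilon_i)q}.
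\]
The map $\mathsf M_i$ is increasing and fixes $1$. There is $\theta<1$ such that $|\mathsf M_i(q)-1|\le\theta|q-1|$ for all $q\ge1/2$.

\begin{lemma}\label{flow}
Let $i\ge i_0$ and assume ${\rm P}(z_i,\infty)$.
\begin{enumerate}
\item[(1)] With $x=h+\|k_i\|_{L^1}m_i(h)$,
\begin{equation}\label{mf}
\chi_i(h)\big(1-\|k_i\|_{L^1}f'(x)\big)=f'(x)+O(\sqrt\ep\,r_i^\alpha).
\end{equation}
If $q_i(h)\ge1/2$, then $\beta f'(x)\ge1-C(r_i^{-\alpha}+\sqrt\ep)$ and $c\le h\le C$.
\item[(2)] If ${\rm P}(z_{i+1},\infty)$ also holds, then for all $h\ge0$,
\[
m_i(\Theta_ih)=m_{i+1}(h)+O(r_i^{\alpha-1/2}),\qquad q_i(\Theta_ih)=\mathsf M_i(q_{i+1}(h))+O(r_i^{2\alpha-1/2}).
\]
The range of $\Theta_i$ contains $\{q_i\ge1/2\}$.
\end{enumerate}
\end{lemma}
\proof Let $t\to\infty$ in Lemma~\ref{LE}(1), with $g=h$ and $b=1$. This gives \eqref{mf} and hence the bound on $\beta f'(x)$. By Condition~\ref{C}(3), a point $x$ with $f'(x)$ close to one lies in a fixed compact subset of $(\|f\|_\infty,\infty)$. Since $x-\beta\|f\|_\infty\le h\le x$, this proves (1).

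Now apply Lemma~\ref{LE}(2) with $\zeta=z_i$, $z=z_{i+1}$, $g=h$ and $b=1$. Since $H(s)\to\Theta_ih$, we may take $\vartheta=2r_i^{-1/2}$ for large $t$. In the limit we get the first relation in (2), and
\[
\chi_{i+1}(h)=\chi_i(\Theta_ih)\big(1+(\tau_i-\tau_{i+1})\chi_{i+1}(h)\big)+O(r_i^{3\alpha-1/2}).
\]
Multiplying by $\tau_{i+1}$ gives the second relation. The last claim follows from (1), because $\Theta_i$ is continuous and unbounded, with $\Theta_i(0)\le C\tau_i$. \qed

Call $(h_i)$ a \textit{chain} if $h_i=\Theta_ih_{i+1}+O(r_i^{-1/2})$, and an \textit{exact chain} if the error vanishes. By the Lipschitz bound on $q_i$, the recursion for $q_i$ holds along any chain. Suppose that ${\rm P}(z_i,\infty)$ holds for $i_0\le i\le l$ and that $q_l(h_l)\ge1/2$. Downward induction then gives
\begin{equation}\label{chain}
1-q_i(h_i)\le\min\big\{\tfrac12,\ \theta^{\,l-i}+Cr_i^{2\alpha-1/2}\big\},\qquad i_0\le i\le l .
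\end{equation}

Let $\cB$ be the set of $\beta\in[1,1+\delta_0]$ for which $({\rm Q}_i)$ holds for all $i\ge i_0$. By Proposition~\ref{max}, ${\rm P}(z,\infty)$ holds on $\cB$ for every $z$, including $z=0$. Call $\beta\in\cB$ \textit{critical} if the set $\{q_i\ge1/2\}$ is nonempty for every $i\ge i_0$.

\begin{proposition}\label{shoot}
There is a smallest critical value $\beta_c$. It satisfies $[1,\beta_c]\subset\cB$ and $\beta_c\le1+C\sqrt\ep$.
\end{proposition}
\proof Let $\cB_l$ be the set of $\beta\in[1,1+\delta_0]$ for which $({\rm Q}_i)$ holds for $i_0\le i<l$. By Proposition~\ref{max}, $q_l$ is defined on $\cB_l$. By Lemmas~\ref{relax} and~\ref{flow}(1), $\max\{1/2,\sup_hq_l\}$ is continuous there. By induction all $\cB_l$ are closed, and so is $\cB$. For $\beta=1$, \eqref{first} gives $\chi_i\le1/\tau_i$. Hence $1\in\cB$.

Let $1<\beta\in\cB$. Take the first $i\ge i_0$ with $\tau_i\le\beta-1$, so that $\|k_i\|_{L^1}\ge1$. For small $\delta_0$ we have $\tau_i\asymp\beta-1$. By continuity and Condition~\ref{C}(3), we can choose $h\ge0$ such that $f'(x)=1$ in \eqref{mf}. The left side of \eqref{mf} is then nonpositive, which forces $\sqrt\ep\,r_i^\alpha\ge c$. Hence $\beta\le1+C\sqrt\ep$. This is less than $1+\delta_0$ for $n\ge n_0$.

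Next we show that each inequality $({\rm Q}_i)$ is strict on $\cB$. If $q_i(h')\ge1/2$, write $h'=\Theta_ih$. By $({\rm Q}_{i+1})$,
\[
q_i(h')\le1+\theta r_i^{-1/6}+Cr_i^{2\alpha-1/2}<1+r_i^{-1/6},
\]
because $2\alpha-1/2<-1/6$. So, by induction, every $\cB_l$ is a neighborhood of $\cB$ in $[1,1+\delta_0]$.

Let $[1,\beta^*]$ be the connected component of $1$ in $\cB$, and fix $l$. There are values $\beta\in\cB_l\setminus\cB$ arbitrarily close to $\beta^*$. For such $\beta$, the first failure of $({\rm Q}_i)$ occurs at a level $i\ge l$, where $\sup q_i>1$. By \eqref{chain}, the set $\{q_l\ge1/2\}$ is nonempty. Compactness and continuity carry this over to $\beta^*$, which is therefore critical. For the same reason the set of critical values is closed. \qed

\subsection{Proofs of Proposition~\ref{key} and Theorem~\ref{main}(3)}

From now on the undamped system, $z=0$, is compared with the $z_i$-systems.

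\smallskip\noindent\textit{Step 1: subcritical couplings.} Let $1\le\beta<\beta_c$. By \eqref{chain}, $q_i<1/2$ everywhere for all large $i$. Fix such an $i$, and put $S=\limsup_{t\to\infty}G^*(t)/\psi(t)\le A_1$. For $j=k-k_i$ we have $j*\psi\sim\tau_i\psi$, and hence $k+j*G^*\le(S+o(1))\tau_i\psi$ at infinity.

If $g(t)\le x_1$, Lemmas~\ref{LE} and~\ref{grad} give $G_g(t)\le(S/2+Cr_i^{2\alpha-1/2}+o(1))\psi(t)$, uniformly in $g$. If $g(t)>x_1$, the same bound follows from $G_g(t)\le\frac14(k+k*G^*)(t)$. Thus $S\le S/2+Cr_i^{2\alpha-1/2}$. Letting $i\to\infty$ gives $S=0$.

Put $b^*(v)=k(T+v)+\int_0^Tk(T+v-w)G^*(w)dw$. Since $G^*=o(R)$ and $\bar\phi*R\le1$, we have $\|b^*\|_{L^1}=\beta(\bar\phi+\bar\phi*G^*)(T)\le1/2$ for large $T$. The Markov property at time $T$ and \eqref{first} give $G^*(T+\cdot)\le b^*+G^**b^*$. Integrating, we find $\int_0^\infty G^*\le2\int_0^TG^*+1$. This proves Proposition~\ref{key}(1).

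\smallskip\noindent\textit{Step 2: the critical baseline.} Let $\beta=\beta_c$. Then ${\rm P}(0,\infty)$ is the asserted bound on $G^*$. For each $l$, start an exact chain from a point of $\{q_l\ge1/2\}$. By \eqref{chain}, Lemma~\ref{flow}(1) and a diagonal argument, we obtain an infinite exact chain $(h_i)$ with $|q_i(h_i)-1|\le Cr_i^{-1/6}$. It decreases to a limit $h_c\in[c,C]$.

Put $\bar m=m(h_c)$ and $\bar h_i=h_c+\tau_i\bar m$. We claim that the stationary system itself is critical, in the sense that
\begin{equation}\label{crit}
|q_i(\bar h_i)-1|\le Cr_i^{-1/6},\qquad i\ge i_0 .
\end{equation}
Lemma~\ref{LE}(2), with a constant input and $t\to\infty$, gives
\begin{equation}\label{value}
m(h)=m_i\big(h+\tau_im(h)\big)+O(r_i^{\alpha-1/2}),\qquad h\ge0.
\end{equation}
In particular $(\bar h_i)$ is a chain. By \eqref{chain}, it suffices to show that $q_i(\bar h_i)\ge1/2$ for all large $i$.

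Write $h_i=h_c+\tau_i\mu_i$. The number $\mu_i$ is a weighted average of the values $m_l(h_l)$, $l>i$. By Lemma~\ref{flow}(2), it equals $m_i(h_i)+O(r_i^{\alpha-1/2})$. So the function
\[
F(\mu)=\mu-m_i(h_c+\tau_i\mu),\qquad0\le\mu\le\|f\|_\infty,
\]
is $O(r_i^{\alpha-1/2})$ both at $\mu_i$ and at $\bar m$. Its derivative $F'(\mu)=1-q_i(h_c+\tau_i\mu)$ is $Cr_i^\alpha$-Lipschitz. It is at least $-r_i^{-1/6}$ everywhere, and at most $Cr_i^{-1/6}$ at $\mu_i$.

Suppose that $F'(\bar m)>1/2$. Then $F'\ge1/4$ on an interval of length $cr_i^{-\alpha}$ between $\bar m$ and $\mu_i$. This gives $cr_i^{-\alpha}-Cr_i^{-1/6}\le Cr_i^{\alpha-1/2}$, which is false for large $i$ since $\alpha<1/6$. This proves \eqref{crit}.

\smallskip\noindent\textit{Step 3: proof of Theorem~\ref{main}(3).} Let $d>0$. By \eqref{value}, monotonicity, \eqref{crit} and Lemma~\ref{relax},
\[
m(h_c+d)-\bar m\ge m_i(\bar h_i+d)-m_i(\bar h_i)-Cr_i^{\alpha-1/2}\ge cr_i^\alpha d-Cr_i^{3\alpha}d^2-Cr_i^{\alpha-1/2}.
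\]
Choose $i$ so that $r_i^{2\alpha}d$ is comparable to a small constant. For small $d$ the right side is then at least $c\sqrt d$. The case $d<0$ is symmetric.

\smallskip\noindent\textit{Step 4: existence of $\Xi(a)$.} Let $g=g_0+ak$ and $G=G_g$. We show that $J=\beta\bar\phi*G$ converges at infinity. Let $T\ge L_0$, and let $r=r_i$ be the largest power of two not exceeding $T^{3/5}$. Put $j=k-k_i$ and $\gamma=\gamma_{z_i,\bar h_i}$, and let $t\in[T,2T]$. For $a=0$, in terms of the stationary system,
\[
H(t)=h_c+\E\Big[\int_{-\infty}^tj(t-s)\cN(ds)\,\Big|\,\mathscr F_0\Big]+\int_{-\infty}^0k_i(t-s)\cN(ds).
\]
The middle term has mean $\tau_i\bar m$ and variance at most $C/r$, by \eqref{var} and \eqref{j}. The last term has mean at most $Ce^{-t/r}$. For $a>0$, $H(t)$ increases by at most $Ca(k+j*R)(t)\le Ca/r$. So, with $h=\bar h_i$, the random number $\vartheta(t)$ of Lemma~\ref{grad} has mean at most $C(1+a)r^{-1/2}$. Lemma~\ref{LE} gives
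\[
\tau_iG(t)=\tau_i\gamma*(k+j*G)(t)+O\big(r^\alpha\vartheta(t)T^{\alpha-1}\big).
\]

Let $\bar j(t)=\int_t^\infty j$ and $J_r=\bar j*G$. Then $J_r'=\tau_iG-j*G$. By \eqref{conv}, we have $j*G\le Cr^{-\alpha}R$, and $|J-J_r|\le C(r/T)^{1-\alpha}$ on $[T,2T]$. The measure $\tau_i\gamma$ has mass $1+O(r^{-1/6})$ by \eqref{crit}, and its first moment is at most $Cr$. Delaying $j*G$ by $y$ changes its integral over any subinterval of $[T,2T]$ by at most $Cyr^{-\alpha}T^{\alpha-1}$. Finally, $\int_T^{2T}\tau_i\gamma*k\le C(T^{-\alpha}+r/T)$. Altogether,
\begin{equation}\label{cauchy}
\E\sup_{T\le t\le2T}|J(t)-J(T)|\le C(1+a)\big[(T/r)^\alpha r^{-1/6}+(r/T)^{1-\alpha}+T^{-\alpha}\big]\le C(1+a)T^{-\kappa}.
\end{equation}
Summing over dyadic $T$ shows that $J(t)$ converges almost surely to a limit $J_\infty$.

The Laplace transform of $\beta\bar\phi$ is $\tau_z/z$. Hence $\tau_z\int_0^\infty e^{-zt}G(t)dt\to J_\infty$ as $z\to0$. Karamata's Tauberian theorem \cite[Theorem~1.7.1]{BGT} states that, for $G\ge0$, the convergence $z^\alpha\int_0^\infty e^{-zt}G(t)dt\to c'\ge0$ implies $t^{-\alpha}\int_0^tG\to c'/\Gamma(1+\alpha)$. So $\Xi(a)$ exists and is a fixed positive multiple of $J_\infty$.

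\smallskip\noindent\textit{Step 5: positivity.} Let $a\le\ep$ and $x=h_c+\beta\bar m$. Apply Lemma~\ref{flow}(1) at $\bar h_i$ and let $i\to\infty$. Together with Proposition~\ref{shoot}, this gives $\beta f'(x)=1+O(\sqrt\ep)$. By \eqref{var}, the conditional mean of $X_t$ given the input $g$ is within $C\sqrt\ep$ of $x$ in $L^1$. So Lemma~\ref{LE}(1) yields
\[
\E G=\phi+\phi*\E G+O(\sqrt\ep).
\]
By Gronwall's inequality, $|\E G-R|\le C_T\sqrt\ep$ on $[0,T]$, with $C_T$ independent of $n$. Since $\bar\phi*R=1-\bar\phi$, \eqref{cauchy} gives
\[
\E J_\infty\ge1-\bar\phi(T)-CT^{-\kappa}-C_T\sqrt\ep .
\]
The right side is positive if first $T$ and then $n_0$ is large. Hence $\E\,\Xi(a)>0$.

\smallskip\noindent\textit{Step 6: $\beta_c>1$.} Suppose that $\beta_c=1$. The intensity is at least $nf(0)>0$. So there is $p_0>0$, depending on $n$ and $\nu$, such that $\mathbf P(X_t\ge x_1\,|\,\mathscr F_{t-1})\ge p_0$ for $t\ge1$ and every input. On this event $\lambda_t\le b_t(0)/4$. Also, $b_t(0)\ge b_{t-1}(1)\ge c\,b_{t-1}(0)\ge c\lambda_{t-1}$. Therefore
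\[
G_g(t)+cp_0\,G_g(t-1)\le(\phi+\phi*G_g)(t).
\]
Integrating gives $\int_0^\infty G_g\le1/(cp_0)$. Then $\Xi(0)=0$, contrary to Step~5. This completes the proof. \qed

\section{Application to finite networks of neurons}\label{s5}

Consider $n$ neurons with spike counts $N^1,\dots,N^n$. Each of them fires at the rate
\[
f\Big(h+\frac\beta n\sum_{l=1}^n\int_{(-\infty,t)}\phi(t-s)\,dN^l_s\Big),\qquad f(x)=\frac4{1+e^{5-x}},\qquad\phi(t)=\frac\alpha{(1+t)^{1+\alpha}} .
\]
This is \eqref{model} with $\nu$ uniform on $\{1,\dots,n\}$ and $\xi\equiv1$. Condition~\ref{C} holds for $\alpha<1/6$. Since $n_0$ depends on $\nu$ only through $\nu(\xi^2)=1$, Theorem~\ref{main} gives the following.

\begin{corollary}
Let $0<\alpha<1/6$ and $n\ge n_0$. At $(\beta_c,h_c)$, the processes $T^{-1/2-\alpha}(N^l_{Tt}-m(h_c)Tt)$, $1\le l\le n$, converge jointly to one and the same nondegenerate fractional Brownian motion with Hurst index $1/2+\alpha$. The differences $T^{-1/2}(N^l_{Tt}-N^{l'}_{Tt})$ converge to Brownian motions.
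\end{corollary}

Thus a finite network can be exactly critical, although all its firing rates stay in a compact subset of $(0,\infty)$. The variance-to-mean ratio of each spike count then grows like $T^{2\alpha}$, and the correlation between any two counts tends to one.

\section{Conclusion}\label{s6}

We have shown that nonlinear marked Hawkes point measures with slowly decaying kernels have a critical point at finite system size. Their fluctuations there are fractional Brownian. The Hurst index depends only on the tail of the kernel, and not on the rate function or the marks.

Three problems remain open. First, the range $\alpha<1/6$ is unlikely to be optimal. Heuristically, the fluctuations of the rate at scale $T$ have size $T^{\alpha-1/2}$, and a cubic nonlinearity is negligible when $T^\alpha T^{2\alpha-1}\to0$. This suggests that Theorem~\ref{main} extends to $\alpha<1/3$, which we have not proved. Second, the proof needs $n$ to be large, and we do not know what happens for small systems. Third, we make no claim about couplings $\beta>\beta_c$, nor about uniqueness of $h_c$ or of the stationary law at $\beta_c$.

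\end{document}
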